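# A short proof of the realizability theorem for tropical superelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt and Helminck proved that the superelliptic coverings of metric trees, of prime degree and with rational edge lengths, are exactly the tropicalizations of superelliptic curves. We give a short, self-contained proof. A flow with values in $\{0,\pm1,\pm2\}$ gives the equation of the curve, and one local calculation gives its tropicalization. No semistable reduction theorem, lifting theorem or moduli space is used.

## 1. Introduction

Let $K$ be a complete discretely valued field. As in [BH], curves may be defined over finite extensions of $K$. The definitions are recalled in §2.

**Theorem** (Brandt–Helminck [BH, Theorem 1.1]). *Let $p$ be a prime that is invertible in the residue field of $K$. A covering $\Sigma\to T$ of weighted metric graphs is superelliptic of degree $p$ with rational edge lengths if and only if some superelliptic covering $X\to\mathbb P^1$ of degree $p$ tropicalizes to it.*

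**Earlier proofs.** I know of three routes to this theorem.

1. Brandt and Helminck obtain a semistable model from a theorem of Liu and Lorenzini [LL]. They find its dual graph by comparing inertia groups, using purity of the branch locus and the Poincaré–Lelong formula as presented in [H1]. They then find the equation of $X$ by an induction on the solvability of "total Laplacian equations".
2. As noted in [BH, §5], the theorem can be extracted from the proof of the analytic lifting theorem of Amini, Baker, Brugallé and Rabinoff [ABBR, Theorem 7.4]. See also [CMR].
3. Len, Ulirsch and Zakharov [LUZ, Theorem B] give a realizability criterion for all abelian covers. In prime degree it becomes a nowhere-zero flow problem. The deduction from this criterion is short, but the criterion rests on the moduli theory of admissible covers.

The descriptions of the reduction of $y^n=f(x)$ in [BW] and [H2] also start from general theorems on tame covers.

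**What is new.** The proof below needs none of this machinery. It has two main steps.

- Normality alone shows that $f$ is a constant times a monomial times a unit at each special point of a model of $\mathbb P^1$ (Lemma 3). The cover is therefore locally $y^p=u^m$. This one equation gives semistability, the edges, their lengths and the ramification, and it serves for both directions of the theorem.
- The exponents of $f$ are written down in one pass through the tree (Lemma 2). No equations have to be solved.

The argument also gives slightly more than the statement. The function $f$ has only simple and double zeros and poles, and it depends only on $T$ and its set of dilated edges, not on $p$. The realization respects the group action. The hypothesis $\operatorname{char}K=0$ of [BH] is not needed.

The ingredients have classical origins. Flows appear as slopes in [BH] and explicitly in [LUZ]. We place the branch points by expansions along the tree, as in [BH]. Lemma 3 is an algebraic form of the familiar description of units on an annulus. The local form (4) is that of Harris and Mumford [HM].

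**Background used.** Besides the basic properties of models recalled in §2, we use Kummer theory, Hensel's lemma, the Riemann–Hurwitz formula and two facts of commutative algebra:

- A rational function without poles on a normal Noetherian scheme is regular.
- For integral schemes of finite type over a complete discrete valuation ring, normalization is finite and commutes with completion of local rings [EGA, 7.8.3].

## 2. Definitions

Fix $n\ge2$ invertible in the residue field, and let $G=\mathbb Z/n\mathbb Z$.

**Graphs.** A graph is finite, connected and loopless. Each vertex $v$ has a weight $w(v)\in\mathbb Z_{\ge0}$. An edge is either bounded, with a length $\ell(e)>0$, or a *leg*, which is infinite and has only one endpoint. A *tree* has no cycles and all weights zero.

Let $G$ act on a graph $\Sigma$, not necessarily faithfully, preserving lengths and weights. Assume that no edge has its two ends in the same orbit. The quotient map $\Sigma\to T=\Sigma/G$ stretches each edge $\tilde e$ by the order of its stabilizer $G_{\tilde e}$. This map is harmonic, with local degree $|G_{\tilde v}|$ at a vertex $\tilde v$. It is a *superelliptic covering of degree $n$* if $T$ is a tree and, at every vertex,
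$$
2-2w(\tilde v)=2|G_{\tilde v}|-\sum_{\tilde e\ni\tilde v}\bigl(|G_{\tilde e}|-1\bigr). \tag{1}
$$
Since $G$ is abelian, stabilizers depend only on the image in $T$, and we write them $G_v$ and $G_e$. An edge $e$ of $T$ is *dilated* if $G_e\ne0$.

**Models.** Let $L$ be a finite extension of $K$, with valuation ring $R$ and residue field $k$. Normalize the valuation by $\operatorname{val}(K^\times)=\mathbb Z$.

A *marked model* of a smooth projective geometrically connected curve over $L$ is a flat projective model over $R$, together with finitely many disjoint sections in its smooth locus, called *marks*. Its special fibre must be a reduced union of smooth geometrically connected curves meeting at $k$-rational nodes.

The nodes and the reductions of the marks are the *special points*. The completed local ring at a special point is
$$
A=R[[u]]\qquad\text{or}\qquad A=R[[u,u']]/(uu'-q). \tag{2}
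$$
In the first case the mark is $u=0$. In the second, $0<\operatorname{val}(q)<\infty$. The model and the rings (2) are normal, and the special fibre is connected. For this background see [Liu, §§8.3, 10.3].

The *dual graph* has a vertex for each component, weighted by its genus, an edge of length $\operatorname{val}(q)$ for each node, and a leg for each mark. For a model of $\mathbb P^1$ it is a tree, because the special fibre has arithmetic genus zero. Enlarging $L$ preserves marked models and their dual graphs, so we do it freely.

**Tropicalization.** A *superelliptic covering* $X\to\mathbb P^1$ of degree $n$ is a Galois covering with group $G$. It *tropicalizes to* $\Sigma\to T$ if there is a marked model $\mathcal Y$ of $\mathbb P^1$, with all branch points marked, such that:

- the normalization $\mathcal X$ of $\mathcal Y$ in $L(X)$, marked by the preimages of the marks, is a marked model;
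- the induced map of dual graphs is $\Sigma\to T$, where each leg is stretched by its ramification index.

This is the construction of [BH, §3.4]. There $\mathcal X\to\mathcal Y$ is also required to be étale at the generic points of the special fibre, which Proposition 4 provides. We allow unramified marks only so that $T$ may have undilated legs. When all legs are dilated, the marks are exactly the branch points, as in [BH].

## 3. Two lemmas on trees

**Lemma 1.**

(a) *A superelliptic covering of $T$ of degree $n$ is determined, up to $G$-equivariant isomorphism over $T$, by the number of preimages of each vertex and edge.*

(b) *If $n=p$ is prime, the covering is determined by its set $F$ of dilated edges. This set is nonempty. The number $\delta(v)$ of edges of $F$ at a vertex $v$ is never $1$, and is even if $p=2$.*

*Proof.* (a) As $G$ is cyclic, the numbers of preimages determine the groups $G_v$ and $G_e$. Since $T$ has no cycles, we can lift it to a subgraph of $\Sigma$, starting at one vertex and adding one edge at a time. Translating this lift by $G$ identifies the fibres with $G/G_v$ and $G/G_e$, and the incidence maps with the projections $G/G_e\to G/G_v$. The lengths are $\ell(e)/|G_e|$, and the weights are given by (1).

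(b) If $\delta(v)>0$, then $G_v=G$. If $G_v=G$, then (1) reads
$$2w(\tilde v)=(p-1)(\delta(v)-2),$$
so $\delta(v)\ge2$, and $\delta(v)$ is even when $p=2$. In particular $G_v=G$ exactly when $\delta(v)>0$, so $F$ determines all stabilizers. If $F$ were empty, $\Sigma$ would be $p$ disjoint copies of $T$, which is not connected. ∎

A *flow* on $T$ assigns an integer $m(v,e)$, the amount leaving $v$ along $e$, to each edge $e$ and endpoint $v$, so that
$$
\sum_{e\ni v}m(v,e)=0\ \text{ at each vertex},\qquad m(v,e)=-m(v',e)\ \text{ for each bounded edge } e=vv'.
$$
Summing the first equation over all vertices shows that the values on the legs add up to zero. Summing it over the vertices beyond a bounded edge $e$ shows that $m(v,e)$ is the sum of the values on the legs beyond $e$. So *a flow is determined by its values on the legs*.

**Lemma 2.** *In the situation of Lemma 1(b), there is a flow with values in $\{0,\pm1,\pm2\}$ that is zero outside $F$ and nonzero modulo $p$ on $F$.*

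*Proof.* Each connected component of $F$ is a finite tree with no vertex of valence one, so it contains a leg. Send one unit in along that leg and work outwards through the component.

Suppose an amount $a\in\{\pm1,\pm2\}$ arrives at $v$. It must leave along the other $\delta(v)-1\ge1$ edges of $F$. If their number is odd, send $a$ along one of them. If it is even, split $a$ between two of them, using
$$\pm1=\pm(2-1),\qquad \pm2=\pm(1+1).$$
An even number of edges remain. Give half of them $+1$ and half of them $-1$.

All values on $F$ are $\pm1$ or $\pm2$. If $p=2$, every $\delta(v)$ is even, so no splitting occurs and all values on $F$ are $\pm1$. ∎

## 4. The tropicalization of $y^n=f(x)$

Let $\mathcal Y$ be a marked model of $\mathbb P^1_L$ with dual tree $T$. Write $C_v$ for the component of a vertex $v$, and $z_e$ for the special point of an edge $e$. Let $f\in L(x)^\times$ have all its zeros and poles at marks.

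The special fibre is reduced, so a uniformizer of $R$ vanishes to order one along $C_v$. Hence there is $c_v\in L^\times$ such that $f/c_v$ has order zero along $C_v$. Let $f_v$ be the restriction of $f/c_v$ to $C_v$, and put
$$m(v,e)=\operatorname{ord}_{z_e}f_v\qquad(e\ni v).$$

**Lemma 3.** *The function $f/c_v$ is a unit at each nonspecial point of $C_v$. At a special point $z_e\in C_v$, write the completed local ring $A$ as in (2), with $u$ the parameter along $C_v$. Then*
$$
f=c_v\,u^{m(v,e)}\,\varepsilon\qquad\text{with }\varepsilon\in A^\times. \tag{3}
$$
*Moreover, $m$ is the flow whose value on each leg is the order of $f$ at the corresponding mark.*

*Proof.* No zero or pole of $f/c_v$ passes through a nonspecial point of $C_v$, so it is a unit there. At a mark, its divisor is locally a multiple of $\{u=0\}$. This gives (3), with exponent equal to the order of $f$ at the mark.

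At a node, define $\varepsilon$ by (3). The only prime divisor of $\operatorname{Spec}A$ along which $\varepsilon$ can have a zero or a pole is the other branch of the special fibre. Since $A$ is normal, one of $\varepsilon$ and $\varepsilon^{-1}$ therefore lies in $A$. By the choice of $m(v,e)$, its restriction to the branch $C_v$ does not vanish at $z_e$. So it is a unit, which proves (3).

Substituting $u=q/u'$ in (3) gives $m(v',e)=-m(v,e)$ at the other end $v'$ of $e$. Finally, $\sum_{e\ni v}m(v,e)=\deg\operatorname{div}(f_v)=0$. ∎

**Proposition 4.** *Suppose that $y^n=f$ defines a geometrically connected smooth projective curve $X$. After enlarging $L$, the normalization $\mathcal X$ of $\mathcal Y$ in $L(X)$ is a marked model, étale over the nonspecial points of the special fibre. The map of dual graphs $\Sigma\to T$ is a superelliptic covering of degree $n$. It has*
$$\gcd\bigl(n,m(v,e)\bigr)\ \text{ edges above } e,\qquad \gcd\bigl(n,\ m(v,e):e\ni v\bigr)\ \text{ vertices above } v.$$

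*Proof.* Enlarge $L$ so that it contains the $n$-th roots of unity, and so that the finitely many constants $c_v$ and $q$, and the residues of the units $\varepsilon$, are $n$-th powers. By Hensel's lemma each $\varepsilon$ is then an $n$-th power in its ring $A$.

*Nonspecial points.* Near a nonspecial point of $C_v$ we are adjoining an $n$-th root of the unit $f/c_v$. The resulting cover is finite étale, hence normal, so it is $\mathcal X$. Thus $\mathcal X$ is smooth over $R$ there.

*Special points.* By (3), after rescaling $y$, the equation over $\operatorname{Frac}A$ is $y^n=u^m$, where $m=m(v,e)$. Put $d=\gcd(n,m)$ and $r=n/d$. Then
$$y^n-u^m=\prod_{\zeta^d=1}\bigl(y^r-\zeta u^{m/d}\bigr).$$
Each $\zeta$ is an $r$-th power and $m/d$ is prime to $r$. So adjoining a root of any factor amounts to adjoining $s=u^{1/r}$. This extension has degree $r$, since $s^r-u$ is Eisenstein on the branch $k[[u]]$. The integral closure of $A$ in it is
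$$
R[[s]]\qquad\text{or}\qquad R[[s,s']]/(ss'-q^{1/r}),\qquad\text{with } u=s^r,\ u'=s'^{\,r}. \tag{4}
$$
Indeed, this ring is normal, is finite over $A$, and has fraction field $(\operatorname{Frac}A)(s)$.

Normalization commutes with completion. Hence $\mathcal X$ has exactly $d$ points above $z_e$, each with completed local ring (4). Above a mark we get $d$ marks of ramification index $r$. Above a node we get $d$ nodes of length $\ell(e)/r$.

*Components.* The two branches at a node of $\mathcal X$ lie over different components of $\mathcal Y$. So the components above $C_v$ are smooth and disjoint, and together they form the cover $y^n=f_v$ of $C_v$.

Over $\bar k$ we have $C_v\cong\mathbb P^1$, so $f_v$ is a $j$-th power exactly when $j$ divides all its orders. By Kummer theory there are $\gcd(n,\ m(v,e):e\ni v)$ geometric components above $C_v$. Enlarge $L$ so that they are all defined over $k$. Now $\mathcal X$ is a marked model.

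*The covering of graphs.* The Galois group $G$ acts transitively on the fibres of $\mathcal X\to\mathcal Y$. Hence $T=\Sigma/G$, and $|G_e|=n/d=r$ is the stretching factor found above. A component above $C_v$ covers it with degree $|G_v|$. This map is étale away from the special points, and has the form $u=s^{|G_e|}$ above $z_e$. Its Riemann–Hurwitz formula is exactly (1). ∎

## 5. Proof of the theorem

**From curves to graphs.** This direction holds for every $n$. Suppose that $X\to\mathbb P^1$ tropicalizes to $\Sigma\to T$ by means of a model $\mathcal Y$. After enlarging $L$, Kummer theory gives an equation $y^n=f$ with $f$ split into linear factors.

The branch points are the points where the order of $f$ is not divisible by $n$. There is at least one, because $X$ is geometrically connected. Put one at $\infty$, and multiply $f$ by an $n$-th power so that it becomes a polynomial with all multiplicities less than $n$. All zeros and poles of $f$ are now branch points, and so are marked.

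By Proposition 4, $\Sigma\to T$ is superelliptic of degree $n$. Its edge lengths lie in $\operatorname{val}(L^\times)\subset\mathbb Q$.

**From graphs to curves.** Let $\Sigma\to T$ be superelliptic of degree $p$, with rational edge lengths and with set of dilated edges $F$.

We first build a marked model $\mathcal Y$ of $\mathbb P^1$ with dual tree $T$. Orient $T$ away from a root vertex $v_0$. For $L$ large enough we can choose

- $q_e\in R$ with $\operatorname{val}(q_e)=\ell(e)$, for each bounded edge $e$;
- $b_e\in R$ for each edge $e$, such that edges leaving the same vertex get distinct residues.

Start with $\mathbb P^1_R$ and its coordinate $x_{v_0}=x$, and work outwards. For a bounded edge $e$ from $v$ to $v'$, put $u=x_v-b_e$ and blow up the ideal $(u,q_e)$ at the point $u=0$ of $C_v$. The two charts of the blow-up are
$$R[x_{v'}]\quad\text{and}\quad R[u,u']/(uu'-q_e),\qquad\text{where } x_{v'}=u/q_e=1/u'.$$
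So this attaches a new line $C_{v'}$, with coordinate $x_{v'}$, by a node of length $\ell(e)$. For a leg $e$ at $v$, mark the section $x_v=b_e$. The resulting model $\mathcal Y$ has dual tree $T$.

If $e_1,\dots,e_j=e$ is the path from the root to a leg $e$, then the mark of $e$ is the point $x=\alpha_e$, where
$$\alpha_e=b_{e_1}+q_{e_1}b_{e_2}+\dots+q_{e_1}\cdots q_{e_{j-1}}b_{e_j}.$$

Now take the flow of Lemma 2, write $m_e$ for its value on a leg $e$, and let $X$ be the curve
$$
y^p=f(x)=\prod_{\text{legs }e}(x-\alpha_e)^{m_e}. \tag{5}
$$
Since $\sum m_e=0$, the function $f$ has no zero or pole at $\infty$, so all its zeros and poles are marked. Since $F$ contains a leg, some $m_e$ is prime to $p$, so $X$ is geometrically connected.

The flows of Lemmas 2 and 3 agree on the legs, hence everywhere. By Proposition 4, $X\to\mathbb P^1$ tropicalizes to a superelliptic covering of $T$ whose dilated edges are those where the flow is nonzero modulo $p$. These are exactly the edges of $F$. By Lemma 1(b), this covering is $G$-equivariantly isomorphic to $\Sigma\to T$. ∎

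## 6. Complements

**An example.** The construction of $f$ in (5) uses only $T$ and $F$. Let $K=\mathbb C((\pi))$. Let $T$ be a path $v_0v_1v_2$ with edges of length one, and with three, one and two legs at these vertices. Let every edge except $v_1v_2$ be dilated. For every prime $p$, this covering is realized by
$$y^p=\frac{(x-2)(x-\pi)(x-\pi^2)}{(x-1)(x-3)(x-2\pi^2)}.$$
For $p=3$ it is the combinatorial type shown in [BH, Figure 1].

**The tropicalization algorithm.** Proposition 4 and Lemma 1(a) hold for all $n$. Together they determine the tropicalization of $y^n=f(x)$ from its tree of branch points and the orders of $f$. So they also prove the formulas and the uniqueness statement on which the algorithm of [BH, §4] rests.

**Composite degree.** Brandt and Helminck conjecture at the end of [BH, §5] that the theorem also holds for composite $n$. With the definitions above it fails for every composite $n$. The obstruction is an instance of the criterion of [LUZ], and it can be read directly from Proposition 4.

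Let $r$ be a divisor of $n$ with $1<r<n$. Let $T$ be one edge of length one with four legs at each end. Take the stabilizer to be $G$ at both vertices, trivial on the bounded edge, and of order $r$ on each leg. Then $\Sigma$ has two vertices joined by $n$ edges. Condition (1) holds with both weights equal to $1+n-2n/r\ge1$, so $\Sigma\to T$ is superelliptic.

In any realization, $\gcd(n,m(v,e))$ would be $n$ on the bounded edge and $n/r$ on the legs. Proposition 4 would then give $n/r>1$ vertices above each vertex of $T$, whereas $\Sigma$ has only one.

## References

- **[ABBR]** O. Amini, M. Baker, E. Brugallé, J. Rabinoff, *Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta*, Res. Math. Sci. 2 (2015), Art. 7.
- **[BH]** M. Brandt, P. A. Helminck, *Tropical superelliptic curves*, Adv. Geom. 20 (2020); arXiv:1709.05761.
- **[BW]** I. Bouw, S. Wewers, *Computing L-functions and semistable reduction of superelliptic curves*, Glasg. Math. J. 59 (2017); arXiv:1211.4459.
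- **[CMR]** R. Cavalieri, H. Markwig, D. Ranganathan, *Tropicalizing the space of admissible covers*, Math. Ann. 364 (2016), 1275–1313.
- **[EGA]** A. Grothendieck, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).
- **[H1]** P. A. Helminck, *Tropicalizing abelian covers of algebraic curves*, arXiv:1703.03067.
- **[H2]** P. A. Helminck, *Invariants for trees of non-archimedean polynomials and skeleta of superelliptic curves*, arXiv:2101.02918.
- **[HM]** J. Harris, D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. 67 (1982).
- **[Liu]** Q. Liu, *Algebraic Geometry and Arithmetic Curves*, Oxford University Press, 2002.
- **[LL]** Q. Liu, D. Lorenzini, *Models of curves and finite covers*, Compositio Math. 118 (1999), 61–102.
- **[LUZ]** Y. Len, M. Ulirsch, D. Zakharov, *Abelian tropical covers*, Math. Proc. Cambridge Philos. Soc. 176 (2024); arXiv:1906.04215.
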